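\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\GL}{\operatorname{GL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Kleppner's condition and polycyclic groups}
\author{Claude}
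\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which twisted group $C^*$-algebras of abelian-by-polycyclic groups are simple, and we answer a question of B\'edos and Omland on Kleppner's condition in the negative.
\end{abstract}


\maketitle

\section{Introduction}

Twisted group $C^*$-algebras encode the projective unitary representations of a discrete group $G$ with a given factor set $\sigma$.
A basic problem is to read off from $(G,\sigma)$ whether the reduced algebra $C^*(G,\sigma)$ is simple, and whether it has a unique tracial state.
In 1962, Kleppner \cite{Kl62} showed that the corresponding von Neumann algebra is a factor exactly when no non-trivial $\sigma$-regular element has a finite conjugacy class.
This condition is necessary for each of the two properties.
It was proved to be sufficient for abelian groups by Slawny \cite{Sl72}, for nilpotent groups by Packer \cite{Pa89}, and for FC-hypercentral groups by B\'edos and Omland \cite{BO16}.
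On the non-amenable side, Bryder and Kennedy \cite{BK18} obtained both properties for all factor sets of $C^*$-simple groups.

A finitely generated FC-hypercentral group is virtually nilpotent, so these theorems leave out the solvable groups of exponential growth.
There Kleppner's condition is no longer enough, as the trivial factor set of an amenable ICC group shows.
Packer--Raeburn \cite{PR92} and B\'edos--Omland \cite{BO18} gave sufficient conditions and treated families such as semidirect products $\ZZ^n\rtimes\ZZ$ and wreath products.
To our knowledge, no group-theoretic criterion valid for all factor sets was known, even for polycyclic groups.
B\'edos and Omland also introduced the class $\cK$ of groups for which Kleppner's condition always implies both properties, and raised the question whether every amenable group in $\cK$ is FC-hypercentral (see \cite{BO16,BO18}).

Here we solve the first problem for a class of groups which contains all virtually polycyclic groups, all finitely generated metabelian groups, and more generally all groups that have an abelian or torsion-free nilpotent normal subgroup with virtually polycyclic quotient.
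Call $\sigma$ \emph{faithful} if its cohomology class is not inflated from a proper quotient of $G$.
For these groups we prove that $C^*(G,\sigma)$ is simple, or has a unique tracial state, if and only if $\sigma$ is faithful and satisfies Kleppner's condition (Theorem~\ref{thm:criterion}).
The statement becomes false if arbitrary nilpotent normal subgroups are allowed.

We then answer the question of B\'edos and Omland in the negative (Theorem~\ref{thm:answer}).
There is a torsion-free polycyclic group in $\cK$ which is not FC-hypercentral, and which does have factor sets satisfying Kleppner's condition.
In fact, every amenable group is a retract of an amenable member of $\cK$ with the last two properties.

Our arguments are Clifford-theoretic: we restrict $\sigma$ to a normal subgroup and study the action of the quotient on the centre of the resulting central extension.
The vanishing arguments for traces go back to Howe \cite{Ho77} and Carey--Moran \cite{CM84}.
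They are used for factor sets in \cite{Pa89,BO16} and for solvable groups by Levit--Vigdorovich \cite{LV24}.
We combine them with the Artin--Rees property for group rings of polycyclic groups, a tool from the work of Jategaonkar \cite{Ja74} and Roseblade \cite{Ro76} on residual finiteness.

The paper has four further sections.
Section~\ref{sec:traces} collects the facts on traces and modules that we need.
Faithful factor sets are introduced in Section~\ref{sec:faithful}, where the criterion is proved.
In Section~\ref{sec:construction} we build a family of groups and analyse their factor sets, and Section~\ref{sec:class} applies this to the class $\cK$.

\section{Traces and modules}\label{sec:traces}

The lemmas of this section are known in substance. We prove them in the form in which they will be used.

\subsection{Notation}

All groups are discrete, and $[g,h]=ghg^{-1}h^{-1}$.
For a group $A$, we write $\Z(A)$ for its centre and $\FC(A)$ for the normal subgroup of elements with finitely many conjugates.
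We call $A$ an \emph{ICC group} if $A\ne1$ and $\FC(A)=1$.

Let $M\le K$ be normal subgroups of $A$.
We say that $K/M$ is \emph{FC-hypercentral in $A$} if
\[(K/L)\cap\FC(A/L)\ne1\quad\text{whenever $L\unlhd A$ and $M\le L<K$}.\]
This holds, for instance, if $K/M$ is finite.
The group $A$ is \emph{FC-hypercentral} if $A/1$ is FC-hypercentral in $A$.
Finite groups and nilpotent groups are FC-hypercentral, and FC-hypercentral groups are amenable (see \cite{BO16}).

We use the following facts from \cite[Chapter~1]{Se83}.
The class of virtually polycyclic groups is closed under subgroups, quotients and extensions.
Such a group satisfies the maximal condition on subgroups, and it has a finite series of normal subgroups whose factors are abelian or finite.
If it is infinite, then it has a non-trivial free abelian normal subgroup.

Let $\TT$ be the circle group.
A \emph{factor set} of $G$ is a normalised $2$-cocycle $\sigma\colon G\times G\to\TT$.
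Define unitaries $u_g$ on $\ell^2(G)$ by $u_g\delta_h=\sigma(g,h)\delta_{gh}$, so that $u_gu_h=\sigma(g,h)u_{gh}$.
They are linearly independent, and $C^*(G,\sigma)$ denotes the $C^*$-algebra that they generate.
It has a faithful tracial state $\tau_0$ with $\tau_0(u_g)=0$ for $g\ne1$.
If $G$ is amenable, then $C^*(G,\sigma)$ is universal for unitaries satisfying these relations \cite{ZM68}.

The group
\[\hG=\{\,\zeta u_g\mid \zeta\in\TT,\ g\in G\,\}\]
is a central extension of $G$ by $\TT$, and $\hH$ denotes the preimage in $\hG$ of a subgroup $H\le G$.
Replacing $\sigma$ by a cohomologous factor set amounts to rescaling the $u_g$.
For commuting elements $g,h\in G$ we put
\[\langle g,h\rangle=[u_g,u_h]\in\TT.\]
Both $\langle g,\cdot\,\rangle$ and $\langle\,\cdot,g\rangle$ are homomorphisms $\Cen_G(g)\to\TT$.
The element $g$ is \emph{$\sigma$-regular} if they are trivial.
We say that $\sigma$ satisfies \emph{Kleppner's condition} if $1$ is the only $\sigma$-regular element of $\FC(G)$.
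Finally, for $H\unlhd G$ let
\[\R(H)=\{\,g\in\Z(H)\mid \langle h,g\rangle=1\ \text{for all}\ h\in H\,\}.\]
This is a normal subgroup of $G$, and its preimage in $\hG$ is $\Z(\hH)$.

\subsection{Vanishing of traces}

Let $\tau$ be a tracial state of $C^*(G,\sigma)$.
We say that $\tau$ is \emph{trivial on} a subgroup $M\le G$ if $\tau(u_g)=0$ for all $g\in M\setminus\{1\}$.
Thus $\tau=\tau_0$ if and only if $\tau$ is trivial on $G$.

\begin{lem}\label{lem:vanishing}
Let $\tau$ be a tracial state of $C^*(G,\sigma)$ and let $g\in G$.
\begin{enumerate}[\rm(a)]
\item If $g$ is not $\sigma$-regular, then $\tau(u_g)=0$.
In particular, Kleppner's condition implies that $\tau$ is trivial on $\FC(G)$.
\item Suppose that $\tau$ is trivial on $M\le G$ and that some left coset of $M$ contains infinitely many conjugates of $g$.
Then $\tau(u_g)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h\in\Cen_G(g)$ we have $\tau(u_g)=\tau(u_hu_gu_h^*)=\langle h,g\rangle\tau(u_g)$, which gives (a).

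Let $g_1,g_2,\ldots$ be distinct conjugates of $g$ in one left coset of $M$.
For $i\ne j$ we have $g_i^{-1}g_j\in M\setminus\{1\}$, so the $u_{g_i}$ are orthonormal for the positive semidefinite form $(b,c)\mapsto\tau(b^*c)$.
Bessel's inequality, applied to the element $1$, yields $\sum_i|\tau(u_{g_i})|^2\le1$.
Since $|\tau(u_{g_i})|=|\tau(u_g)|$ for all $i$, part (b) follows.
\end{proof}

\begin{lem}\label{lem:climbing}
Let $\tau$ be a tracial state of $C^*(G,\sigma)$.
Let $A\le G$, and let $M\le K$ be normal subgroups of $A$ such that $K/M$ is FC-hypercentral in $A$.
If $\tau$ is trivial on $M$ and on $K\cap\FC(A)$, then $\tau$ is trivial on $K$.
\end{lem}

\begin{proof}
By Zorn's lemma there is a subgroup $L\unlhd A$ with $M\le L\le K$ which is maximal subject to $\tau$ being trivial on it.
Suppose that $L<K$, and put
\[L_1/L=(K/L)\cap\FC(A/L),\]
so that $L<L_1\unlhd A$.
Let $g\in L_1\setminus L$.
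The $A$-class of $g$ meets only finitely many cosets of $L$.
If this class is finite, then $\tau(u_g)=0$ by hypothesis.
If it is infinite, then $\tau(u_g)=0$ by Lemma~\ref{lem:vanishing}(b).
Hence $\tau$ is trivial on $L_1$, contrary to the choice of $L$.
\end{proof}

\begin{lem}\label{lem:trace-simple}
If $G$ is amenable and $\tau_0$ is the only tracial state of $C^*(G,\sigma)$, then $C^*(G,\sigma)$ is simple.
\end{lem}

\begin{proof}
Let $\pi$ be a $*$-homomorphism from $C^*(G,\sigma)$ onto a non-zero $C^*$-algebra $B$.
Conjugation by the $\pi(u_g)$ defines an affine action of $G$ on the state space of $B$.
By amenability some state $f$ is fixed, and $f$ is tracial because the $\pi(u_g)$ span a dense subspace.
So $f\circ\pi=\tau_0$.
As $\tau_0$ is faithful, $\pi$ is injective.
\end{proof}

\subsection{The Artin--Rees property}

The next lemma is a special case of the Artin--Rees property for group rings; compare \cite{Ja74,Ro76}.

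\begin{lem}\label{lem:AR}
Let $Q$ be a virtually polycyclic group, $B$ an abelian normal subgroup of $Q$, and $\fb$ the augmentation ideal of $\ZZ B$.
Let $V$ be a finitely generated $\ZZ Q$-module and $U$ a submodule on which $B$ acts trivially.
Then every $\fb^nV$ is a $\ZZ Q$-submodule of $V$, and $\fb^nV\cap U=0$ for all large $n$.
\end{lem}

\begin{proof}
The first assertion holds because $Q$ normalises $\fb$.
Let $X$ be a central indeterminate.
The commutative ring $S=\bigoplus_{n\ge0}\fb^nX^n$ is generated by the elements $b^{\pm1}$ and $(b-1)X$, where $b$ runs over a finite generating set of $B$.
So $S$ is Noetherian.
The ring
\[S'=\bigoplus_{n\ge0}\fb^n\,\ZZ Q\,X^n=\bigoplus_{Bq\in Q/B}Sq\]
is a crossed product of $S$ by $Q/B$.
A crossed product of a Noetherian ring by a virtually polycyclic group is Noetherian \cite[Thm.~1.5.12]{MR01}, and hence $S'$ is Noetherian.

The $S'$-module $\bigoplus_n(\fb^nV)X^n$ is generated by any generating set of $V$.
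Therefore its graded submodule $U'=\bigoplus_n(\fb^nV\cap U)X^n$ is generated by finitely many homogeneous elements.
Since $\fb U=0$, the homogeneous elements of positive degree in $S'$ annihilate $U'$.
Thus $U'$ is non-zero in only finitely many degrees.
\end{proof}

\section{Faithful factor sets}\label{sec:faithful}

\subsection{Inflation from quotients}

\begin{defn}
A factor set $\sigma$ of $G$ is \emph{faithful} if there is no normal subgroup $K\ne1$ of $G$ such that $\sigma$ is cohomologous to the inflation of a factor set of $G/K$.
\end{defn}

\begin{lem}\label{lem:faithful}
The factor set $\sigma$ is faithful if and only if every non-trivial normal subgroup of $\hG$ meets $\TT$ non-trivially.
\end{lem}

\begin{proof}
Suppose that $\sigma$ is not faithful.
We may assume that $\sigma$ is inflated from $G/K$ with $K\ne1$.
Then $\sigma(g,k)=\sigma(k,g)=1$ for $g\in G$ and $k\in K$, so that $u_gu_k=u_{gk}=u_{gkg^{-1}}u_g$.
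Hence $\{u_k\mid k\in K\}$ is a non-trivial normal subgroup of $\hG$ which meets $\TT$ trivially.

Conversely, let $K_0$ be such a subgroup, and let $K\ne1$ be its image in $G$.
Then $\hG/K_0$ is a central extension of $G/K$ by $\TT$, and its pullback to $G$ is $\hG$.
So the class of $\sigma$ is inflated from $G/K$.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $G$ be amenable.
If $C^*(G,\sigma)$ is simple, then $\sigma$ is faithful and satisfies Kleppner's condition.
\end{lem}

\begin{proof}
Suppose that $\sigma$ is the inflation of a factor set $\overline\sigma$ of $G/K$, and let $1\ne k\in K$.
The universal property gives a surjection $C^*(G,\sigma)\to C^*(G/K,\overline\sigma)$ whose kernel contains $u_k-1\ne0$.
So $C^*(G,\sigma)$ is not simple.

Now suppose that $1\ne g\in\FC(G)$ is $\sigma$-regular.
Then the conjugacy class of $u_g$ in $\hG$ maps bijectively onto the finite class of $g$.
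Its sum is a non-scalar central element of $C^*(G,\sigma)$, and again this algebra is not simple.
\end{proof}

Faithfulness restricts the action of $G$ on the subgroups $\R(H)$ as follows.

\begin{lem}\label{lem:hypercentral}
Let $\sigma$ be faithful.
Let $H\le A$ be normal subgroups of $G$ such that $G/H$ is virtually polycyclic and $A/H$ is abelian.
Then
\[(\R(H)/L)\cap\Z(A/L)\ne1\]
for every $L\unlhd A$ with $L<\R(H)$.
In particular, $\R(H)$ is FC-hypercentral in $A$.
\end{lem}

\begin{proof}
Put $Q=G/H\cong\hG/\hH$ and $B=A/H$.
Conjugation makes the abelian group $\Z(\hH)$ into a $\ZZ Q$-module.
Its submodules are normal in $\hG$, and $Q$ acts trivially on the submodule $\TT$.

Choose $g\in\R(H)\setminus L$, and let $V$ be the submodule generated by $u_g$.
By Lemma~\ref{lem:AR}, applied with $U=V\cap\TT$, the submodule $\fb^nV$ meets $\TT$ trivially for large $n$.
It is then trivial by Lemma~\ref{lem:faithful}.
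Hence there is a largest $n\ge0$ for which the image of $\fb^nV$ in $G$ contains an element $h\notin L$.
For $a\in A$, the commutator $[a,h]$ lies in the image of $\fb^{n+1}V$, and so in $L$.
Thus $hL$ is a non-trivial central element of $A/L$ lying in $\R(H)/L$.
\end{proof}

\begin{prop}\label{prop:centres}
Suppose that $\sigma$ is faithful and satisfies Kleppner's condition.
Let $H\unlhd G$ be such that $G/H$ is virtually polycyclic.
Then every tracial state $\tau$ of $C^*(G,\sigma)$ is trivial on $\Z(H)$.
\end{prop}

\begin{proof}
By the maximal condition in $G/H$, we may assume that $\tau$ is trivial on $\Z(H_1)$ whenever $H<H_1\unlhd G$.
If $G/H$ is finite, then $\Z(H)\le\FC(G)$ and Lemma~\ref{lem:vanishing}(a) applies.
Otherwise, let $A/H$ be a non-trivial free abelian normal subgroup of $G/H$.

Let $1\ne g\in\R(H)\cap\FC(A)$.
The subgroup $\Cen_A(g)$ contains $H$ and has some finite index $n$ in $A$.
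Let $H_1/H$ be the group of $n$th powers in $A/H$.
Then $H<H_1\unlhd G$ and $H_1\le\Cen_A(g)$.
So $g\in\Z(H_1)$, and $\tau(u_g)=0$.

Thus $\tau$ is trivial on $\R(H)\cap\FC(A)$.
By Lemmas~\ref{lem:hypercentral} and~\ref{lem:climbing} it is trivial on $\R(H)$.
The elements of $\Z(H)\setminus\R(H)$ are not $\sigma$-regular, so Lemma~\ref{lem:vanishing}(a) finishes the proof.
\end{proof}

\subsection{A criterion for simplicity}

\begin{thm}\label{thm:criterion}
Let $G$ be a group with a normal subgroup $N$ such that
\begin{enumerate}[\rm(i)]
\item $N$ is FC-hypercentral and $\FC(N)=\Z(N)$, and
\item $G/N$ is virtually polycyclic.
\end{enumerate}
For any factor set $\sigma$ of $G$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $C^*(G,\sigma)$ has a unique tracial state.
\item $C^*(G,\sigma)$ is simple.
\item $\sigma$ is faithful and satisfies Kleppner's condition.
\end{enumerate}
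\end{thm}

\begin{proof}
The group $G$ is amenable.
So (a) implies (b) by Lemma~\ref{lem:trace-simple}, and (b) implies (c) by Lemma~\ref{lem:necessary}.

Assume (c), and let $\tau$ be a tracial state.
We first show that
\begin{equation}\label{eq:FC}
\text{$\tau$ is trivial on $\FC(A)$ whenever $N\le A\unlhd G$.}
\end{equation}
Put $F=\FC(A)$, a normal subgroup of $G$.
By (i) we have $F\cap N\le\FC(N)=\Z(N)$.
By (ii) the group $F/(F\cap N)$ is finitely generated, say by the images of $f_1,\ldots,f_s\in F$.
Hence
\[N_0:=\Cen_N(F)=\Cen_N(f_1)\cap\cdots\cap\Cen_N(f_s)\]
has finite index in $N$.
It is normal in $G$, and $G/N_0$ is virtually polycyclic.

Let $1\ne g\in F$.
Then $\Cen_A(g)$ contains $N_0$ and has some finite index $n$ in $A$.
The finitely generated group $A/N_0$ has only finitely many subgroups of index $n$.
Let $H/N_0$ be their intersection.
Then $H\unlhd G$, the index $|A:H|$ is finite, and $H$ centralises $g$.
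By Proposition~\ref{prop:centres}, $\tau$ is trivial on $\Z(H)$.

The subgroup $K=\Cen_A(H)$ is normal in $G$ and contains $g$.
Since $K\cap H=\Z(H)$, the quotient $K/\Z(H)$ is finite, and so it is FC-hypercentral in $G$.
Moreover, $\tau$ is trivial on $\FC(G)$ by Kleppner's condition.
Lemma~\ref{lem:climbing}, applied in the group $G$, shows that $\tau$ is trivial on $K$.
In particular $\tau(u_g)=0$, which proves \eqref{eq:FC}.

Now choose normal subgroups
\[1=A_0\le N=A_1\le A_2\le\cdots\le A_r=G\]
of $G$ such that $A_i/A_{i-1}$ is abelian or finite for $i\ge2$.
For every $i\ge1$, the factor $A_i/A_{i-1}$ is FC-hypercentral in $A_i$.
If $\tau$ is trivial on $A_{i-1}$, then it is trivial on $A_i$ by \eqref{eq:FC} and Lemma~\ref{lem:climbing}.
By induction $\tau$ is trivial on $G$, that is, $\tau=\tau_0$.
\end{proof}

\begin{rmk}
Condition (i) holds if $N$ is abelian.
So the theorem covers all abelian-by-polycyclic groups and all virtually polycyclic groups.
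It also holds if $N$ is torsion-free nilpotent: roots are unique in such a group, so an element commuting with $h^n$ for some $n\ge1$ commutes with $h$.
By the Lie--Kolchin theorem, this case includes every finitely generated virtually solvable subgroup of $\GL_n(\CC)$.
\end{rmk}

For groups such as $\ZZ\wr\ZZ$ and the lamplighter groups, the criterion depends only on the restriction of $\sigma$ to the base group.

\begin{cor}
Let $G$ be an ICC group with an abelian normal subgroup $N$ such that $G/N$ is finitely generated abelian.
Then $C^*(G,\sigma)$ is simple if and only if the bicharacter $\langle\,\cdot,\cdot\,\rangle$ is non-degenerate on $N$.
\end{cor}

\begin{proof}
Non-degeneracy means that $\R(N)=1$.
If $C^*(G,\sigma)$ is simple, then $\sigma$ is faithful.
As $\Z(G)=1$, Lemma~\ref{lem:hypercentral} with $H=N$, $A=G$ and $L=1$ forces $\R(N)=1$.
Conversely, if $\R(N)=1$, then every tracial state is trivial on $N$ by Lemma~\ref{lem:vanishing}(a), and hence on $G$ by Lemma~\ref{lem:climbing}.
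Now apply Lemma~\ref{lem:trace-simple}.
\end{proof}

The equality $\FC(N)=\Z(N)$ cannot be dropped from Theorem~\ref{thm:criterion}, even when $N$ is nilpotent of class two and $G/N$ is cyclic.

\begin{prop}
Let $D$ be the dihedral group of order $8$, and let $G=D\wr\ZZ$ be the restricted wreath product.
Then $G$ has a faithful factor set $\sigma$ satisfying Kleppner's condition such that $C^*(G,\sigma)$ is not simple.
\end{prop}

\begin{proof}
Let $\widehat D$ be the subgroup of $\GL_2(\CC)$ generated by the scalars $\TT$ and the standard orthogonal dihedral group of order $16$.
Then $\widehat D/\TT\cong D$, and $\Z(\widehat D)=\TT$ by Schur's lemma.
In the infinite tensor product $B=\bigotimes_{\ZZ}M_2(\CC)$, the copies of $\widehat D$ generate a central extension $\hN$ of $N=\bigoplus_\ZZ D$ by $\TT$, and $\Z(\hN)=\TT$.
Let $\ZZ$ act by the shift, and let $\sigma$ be a factor set of the extension $\hG=\hN\rtimes\ZZ$ of $G$.

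Since $G$ is ICC, Kleppner's condition holds.
A non-trivial normal subgroup of $\hG$ meets $\hN$ non-trivially, because $\hN$ contains its centraliser.
As $\hN$ is nilpotent, it then meets $\Z(\hN)=\TT$ non-trivially.
So $\sigma$ is faithful by Lemma~\ref{lem:faithful}.

The universal property gives a unital $*$-homomorphism $C^*(G,\sigma)\to B\rtimes\ZZ$.
It maps the eight-dimensional span of the $u_g$, for $g$ in one copy of $D$, into a copy of $M_2(\CC)$.
Hence it is not injective.
\end{proof}

\section{Construction of the examples}\label{sec:construction}

We now construct groups in which the values of $\langle\,\cdot,\cdot\,\rangle$ on the centre determine its values on a large non-central subgroup.
They have the shape of Abels' groups \cite{Ab79}, taken modulo the centre.

Let $\Gamma$ be a group, and let $\Omega$ be a faithful $\Gamma$-set with a fixed point $\omega_0$.
Put $W=\bigoplus_{\omega\in\Omega}\ZZ^2$, and define a non-degenerate bilinear form $\beta\colon W\times W\to\ZZ$ by
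\[\beta(w,w')=\sum_{\omega\in\Omega}\det(w_\omega,w'_\omega).\]
Let $\Lambda=\Gamma\times\langle a\rangle$, where $\langle a\rangle$ is infinite cyclic.
We let $\Gamma$ permute the summands of $W$, and we let $a$ act on each summand as
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
This action of $\Lambda$ is faithful and preserves $\beta$.
The map $a-1$ is bijective on $W$, and every non-zero element of $W$ has an infinite $\langle a\rangle$-orbit.

Let $P$ be the group of all matrices
\[\begin{pmatrix}1&m&w_3&c\\0&1&w_1&k\\0&0&1&w_2\\0&0&0&1\end{pmatrix}
\qquad(m,k,c\in\ZZ,\quad w_1,w_2,w_3\in W),\]
where the product of two entries $w,w'\in W$ is read as $\beta(w,w')$.
The group $\Lambda$ acts on $P$ through the entries $w_1,w_2,w_3$.
The matrices in which $c$ is the only non-zero entry above the diagonal, together with the identity, form a central subgroup $P_0\cong\ZZ$ of $P\rtimes\Lambda$.
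For the rest of this section we set
\[N=P/P_0\quad\text{and}\quad G=G(\Gamma,\Omega)=N\rtimes\Lambda.\]

Denote by $t$, $z$, $x(w)$, $v(w)$ and $y(w)$ the images in $N$ of the elementary matrices with $m=1$, $k=1$, $w_1=w$, $w_2=w$ and $w_3=w$, respectively.
The maps $x,v,y\colon W\to N$ are $\Lambda$-equivariant homomorphisms, and $z\in\Z(G)$.
Two elements of $N$ with superdiagonals $(m,w_1,w_2)$ and $(m',w_1',w_2')$ have commutator
\begin{equation}\label{eq:commutator}
y(mw_1'-m'w_1)\,z^{\beta(w_1,w_2')-\beta(w_1',w_2)}.
\end{equation}
In particular,
\begin{equation}\label{eq:relations}
[t,x(w)]=y(w),\qquad [x(w),v(w')]=z^{\beta(w,w')},\qquad [t,v(w')]=1.
\end{equation}
So $G$ is generated by $t$, $x(W)$, $v(W)$ and $\Lambda$.

\begin{lem}\label{lem:structure}
\begin{enumerate}[\rm(a)]
\item $N$ is torsion-free nilpotent of class two, and $\Z(N)=y(W)\times\langle z\rangle$.
\item Every $g\in G\setminus\Z(N)$ has infinitely many conjugates in $g\Z(N)$.
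\item $G/\langle z\rangle$ is ICC. Hence $\FC(G)=\langle z\rangle$, and $G$ is not FC-hypercentral.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:commutator} and the non-degeneracy of $\beta$.

If $g\in N\setminus\Z(N)$, then $h\mapsto[h,g]$ is a non-trivial homomorphism from $N$ to the torsion-free group $\Z(N)$, so it has infinite image.
If $g\in N\lambda$ with $1\ne\lambda\in\Lambda$, then
\begin{equation}\label{eq:outside}
[y(w),g]=y(w-\lambda w),
\end{equation}
and this takes infinitely many values as $w$ runs over $W$.
This proves (b).

For (c), let $g\in G$ have finitely many conjugates modulo $\langle z\rangle$.
Then $g\in N$ by \eqref{eq:outside}.
The entries $w_1,w_2,w_3$ of $g$ have finite $\langle a\rangle$-orbits, so they vanish and $g=t^mz^k$.
Now $[g,x(w)]=y(mw)$ for all $w\in W$, which forces $m=0$.
\end{proof}

\begin{prop}\label{prop:forced}
Let $\sigma$ be a factor set of $G$, and put $\theta=\langle t,z\rangle\in\TT$.
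\begin{enumerate}[\rm(a)]
\item $\langle y(w),v(w')\rangle=\theta^{\beta(w,w')}$ and $\langle z,v(w')\rangle=1$ for all $w,w'\in W$.
\item $\sigma$ satisfies Kleppner's condition if and only if $\theta$ is not a root of unity.
\end{enumerate}
Moreover, every $\theta\in\TT$ arises from some factor set of $G$.
\end{prop}

\begin{proof}
As $z$ is central, $\nu=\langle\,\cdot,z\rangle$ is a homomorphism $G\to\TT$, and $\nu(t)=\theta$.
Since $W=(a-1)W$, all elements $x(w)$, $v(w)$ and $y(w)$ are commutators in $G$.
So they lie in the kernel of $\nu$.
This gives the second equation in (a).

For $w,w'\in W$ let
\[\kappa(w,w')=[u_{x(w)},u_{v(w')}]\in\hG.\]
This element does not change if $u_{x(w)}$ or $u_{v(w')}$ is multiplied by a scalar.
By \eqref{eq:relations} it is a lift of $z^{\beta(w,w')}$.
Therefore
\begin{equation}\label{eq:kappa}
u_g\,\kappa(w,w')\,u_g^{-1}=\nu(g)^{\beta(w,w')}\kappa(w,w')\quad\text{for all $g\in G$}.
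\end{equation}

(a) By \eqref{eq:relations}, conjugation by $u_t$ sends $u_{x(w)}$ to a scalar multiple of $u_{y(w)}u_{x(w)}$, and $u_{v(w')}$ to a scalar multiple of itself.
Using the identity $[fg,h]=f[g,h]f^{-1}[f,h]$ and \eqref{eq:kappa} for $g=y(w)$, we get
\[u_t\,\kappa(w,w')\,u_t^{-1}=[u_{y(w)}u_{x(w)},u_{v(w')}]=\kappa(w,w')\,\langle y(w),v(w')\rangle.\]
Comparison with \eqref{eq:kappa} for $g=t$ gives the first equation.

(b) By \eqref{eq:kappa}, the values of $\kappa$ commute with all $u_{x(w)}$ and $u_{v(w')}$, and hence with one another.
So $\kappa$ is bimultiplicative.
For $\lambda\in\Lambda$, equation \eqref{eq:kappa} reads
\begin{equation}\label{eq:lambda}
\kappa(\lambda w,\lambda w')=\nu(\lambda)^{\beta(w,w')}\kappa(w,w').
\end{equation}
Let $e_1,e_2$ be the standard basis of the summand of $W$ indexed by $\omega_0$, so that $\beta(e_1,e_2)=1$ and $\beta(e_2,e_1)=-1$.
Since $\Gamma$ fixes $e_1$ and $e_2$, equation \eqref{eq:lambda} shows that $\nu$ is trivial on $\Gamma$.

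The map $\phi(w,w')=\kappa(w,w')\kappa(w',w)^{-1}$ is bimultiplicative and alternating.
As $a$ acts on $\ZZ e_1\oplus\ZZ e_2$ with determinant $1$, we have $\phi(ae_1,ae_2)=\phi(e_1,e_2)$.
On the other hand, $\phi(ae_1,ae_2)=\nu(a)^2\phi(e_1,e_2)$ by \eqref{eq:lambda}.
So $\nu(a)^2=1$.

Thus $\nu^2$ is trivial on $x(W)$, $v(W)$ and $\Lambda$.
It follows that $\nu$ has finite order if and only if $\theta$ does.
The element $z^k$ is $\sigma$-regular precisely when $\nu^k=1$, and $\FC(G)=\langle z\rangle$ by Lemma~\ref{lem:structure}(c).
This proves (b).

Finally, let $\theta\in\TT$.
Push the central extension $P\rtimes\Lambda$ of $G$ by $P_0\cong\ZZ$ out along the homomorphism $c\mapsto\theta^c$.
In $P$, the commutator of the elementary matrices with $m=1$ and with $k=1$ is the elementary matrix with $c=1$.
So any factor set of the resulting extension satisfies $\langle t,z\rangle=\theta$.
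\end{proof}

\section{Kleppner's condition and FC-hypercentrality}\label{sec:class}

Following \cite{BO16}, let $\cK$ be the class of groups $G$ such that $C^*(G,\sigma)$ is simple and has a unique tracial state for every factor set $\sigma$ satisfying Kleppner's condition.
By Theorem~\ref{thm:criterion}, a group as in that theorem lies in $\cK$ exactly when all these factor sets are faithful.

A group can lie in $\cK$ for the degenerate reason that none of its factor sets satisfies Kleppner's condition.
For example, if $S$ is perfect, then the generator of the first factor of $\ZZ/2\ZZ\times S$ is $\sigma$-regular for every $\sigma$.
The substantial form of the question of B\'edos and Omland therefore concerns groups for which the condition can be satisfied.
Our examples are of this kind.

\begin{thm}\label{thm:answer}
Let $\Gamma$ be an amenable group.
There is an amenable group $G=M\rtimes\Gamma$, with $M$ torsion-free solvable, such that the following hold.
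\begin{enumerate}[\rm(a)]
\item $G$ lies in $\cK$.
\item Uncountably many classes in $H^2(G,\TT)$ satisfy Kleppner's condition.
\item $G$ is not FC-hypercentral, and $G/\FC(G)$ is an ICC group which does not lie in $\cK$.
\end{enumerate}
If $\Gamma$ is finitely generated, then $G$ can be chosen finitely generated.
If $\Gamma=1$, then $G$ can be chosen torsion-free polycyclic of Hirsch length $9$.
\end{thm}

\begin{proof}
If $\Gamma=1$, let $\Omega=\{\omega_0\}$.
Otherwise let $\Omega=\Gamma\sqcup\{\omega_0\}$, where $\Gamma$ acts on itself by left translation.
Take $G=G(\Gamma,\Omega)$ from Section~\ref{sec:construction}, and put $M=N\rtimes\langle a\rangle$.
Then $M$ is torsion-free solvable and $G=M\rtimes\Gamma$ is amenable.
The $\ZZ\Lambda$-module $W$ is finitely generated, so $G$ is finitely generated whenever $\Gamma$ is.
For $\Gamma=1$ we have $W=\ZZ^2$, so $N$ is finitely generated nilpotent of Hirsch length $8$, and $G=N\rtimes\langle a\rangle$ is polycyclic of Hirsch length $9$.

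(a) Let $\sigma$ satisfy Kleppner's condition.
By Proposition~\ref{prop:forced}(b), the scalar $\theta=\langle t,z\rangle$ is not a root of unity.
Let $g=y(w)z^k$ be a non-trivial element of $\Z(N)$.
If $w=0$, then $\langle t,g\rangle=\theta^k\ne1$.
If $w\ne0$, choose $w'\in W$ with $\beta(w,w')\ne0$.
Then Proposition~\ref{prop:forced}(a) gives
\[\langle g,v(w')\rangle=\theta^{\beta(w,w')}\ne1.\]
In both cases $g$ is not $\sigma$-regular.
So every tracial state is trivial on $\Z(N)$ by Lemma~\ref{lem:vanishing}(a), and hence on $G$ by Lemmas~\ref{lem:structure}(b) and~\ref{lem:vanishing}(b).
Thus $\tau_0$ is the only tracial state, and $C^*(G,\sigma)$ is simple by Lemma~\ref{lem:trace-simple}.

(b) This follows from Proposition~\ref{prop:forced}, since $\theta$ depends only on the cohomology class of $\sigma$.

(c) By Lemma~\ref{lem:structure}(c), the group $G$ is not FC-hypercentral and $G/\FC(G)$ is ICC.
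The trivial factor set of this amenable quotient satisfies Kleppner's condition but is not faithful.
So $G/\FC(G)\notin\cK$ by Lemma~\ref{lem:necessary}.
\end{proof}

\end{document}
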